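\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Globally irreducible Weyl modules: a short proof]
{A short proof of the classification of globally irreducible Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi, Guralnick, and Nakano proved that, apart from the minuscule
representations and the adjoint representation of $E_8$, every Weyl module for a
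split simple group of rank $n$ is reducible in some characteristic $p \le 2n+1$.
We give a short, elementary proof of this theorem, including the bound on $p$.
Once the primes $2$ and $3$ have disposed of large highest weights and of one
module for $G_2$, everything is read off from a single Gram matrix. That matrix
either is a simply laced Cartan matrix or has determinant $2s+1$ with
$1 \le s \le n$.
\end{abstract}

\maketitle

\section{Introduction}

A split simple algebraic group $G$ is defined over $\ZZ$, and so are the
irreducible representations of $G \times \C$. In the one with highest weight
$\la$, a highest weight vector generates a $G$-stable lattice, the \emph{Weyl
module} $V(\la)$. For each field $k$, the module $V(\la) \ot k$ has a unique
irreducible quotient $L(\la)$. The two agree in characteristic zero, but often
differ in prime characteristic. One calls $V(\la)$ \emph{globally irreducible} if
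they agree for all $k$.

Minuscule highest weights give the familiar examples, and the Lie algebra of $E_8$
gives one more. Gross conjectured that the list ends there. Garibaldi, Guralnick,
and Nakano proved this in the following quantitative form \cite[Th.~1.1]{GGN}, and
our purpose is to give a simpler proof of their result.

\begin{thm} \label{MT}
Let $G$ be a split simple algebraic group over $\ZZ$, let $T$ be a split maximal
torus, and let $\la \in X(T)_+$ be a dominant weight. The module $V(\la)$ is
globally irreducible if
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{MT.min} $\la$ is minuscule, or
\item \label{MT.E8} $G$ has type $E_8$ and $\la$ is the highest root.
\end{enumerate}
In every other case, there is a prime $p \le 2(\rank G)+1$ such that
$V(\la) \ot k$ is reducible for all fields $k$ of characteristic $p$.
\end{thm}

The argument also shows that the bound is sharp, see \S\ref{comp.sec}.

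The idea is to descend from $\la$ to a highest weight $\mu$ of $V(\la)$ that is
not conjugate to $\la$ under the Weyl group. Above $\mu$, the module behaves like
a minuscule one. As a result, the contravariant form on the $\mu$ weight space can
be written down without knowing what $\la$ and $\mu$ are. The group $E_8$ appears
because its Cartan matrix is the only connected simply laced one of determinant
$1$, and the bound appears as the determinant of a tridiagonal matrix with
diagonal $(2,\ldots,2,3)$.

The proof in \cite{GGN} is an induction on the rank by way of Levi subgroups. Its
base cases are settled type by type, using tables for the exceptional groups, a
theorem of Premet and Suprunenko for type $C$, Steinberg's tensor product
theorems, and modular representations of finite groups for type $B$. None of these
is needed here. We use only the textbook facts listed in \S\ref{defs}, together
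with the list of Dynkin diagrams and their determinants.

\subsection*{Earlier work}
The closest earlier work is Jantzen's \cite{Jan:max}, which answers a question of
Garibaldi, Guralnick, and Nakano. He shows that if $\mu$ is maximal among the
dominant weights $<\la$, then $L(\mu)$ is a composition factor of $V(\la) \ot k$
for some $k$, except in case \eqref{MT.E8}. One of his two proofs classifies the
pairs $(\la,\mu)$, and the other uses only the classification of root systems. His
theorem implies Theorem \ref{MT} without the bound on $p$. It cannot give the
bound, since $L(\mu)$ may occur only in large characteristic: for the module
$V(d)$ of $\SL_2$ with $d$ prime it occurs only in characteristic $d$, and for
$V(\omega_1+\omega_2)$ in type $G_2$ only in characteristic $7$.

Our $\mu$ is the same as Jantzen's, and \S\ref{gram.sec} is in the spirit of his
second proof.\footnote{As we recall it, that proof also works with the
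contravariant form on the $\mu$ weight space. We were unable to compare with its
full text, and we claim no priority for Lemma \ref{gram}.} Special cases of our
matrix are older still. The Cartan matrix of the short simple roots governs the
case where $\la$ is the highest short root \cite[Th.~1.1]{CPS}, and Juteau
computed the matrix for $\omega_1+\omega_n$ in type $B_n$ \cite[\S7]{Juteau}.
Juteau also lists the multiplicity of $L(\mu)$ for every pair $(\la,\mu)$, case by
case from Stembridge's classification \cite{Stem}. The contribution of this note
is the short route from the matrix to the full theorem. One inequality, Lemma
\ref{ineq}, determines the shape of the matrix and bounds its determinant, so we
never have to identify $\la-\mu$, compute a weight multiplicity, or pass to a Levi
subgroup.

\section{Definitions and notation} \label{defs}

Fix $G$, $T$, and $\la$ as in Theorem \ref{MT}, and put $n := \rank G$ and
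$V := V(\la)$. Write $\Delta$ for the set of simple roots, $W$ for the Weyl group,
and $|\cdot|$ for a $W$-invariant Euclidean norm. The letters $\alpha$ and $\beta$
always denote simple roots, and the fundamental weights $\omega_i$ are numbered as
in \cite{Bou}. We write $\mu \le \nu$ if $\nu-\mu$ is a nonnegative integer
combination of simple roots. A dominant weight is \emph{minuscule} if no dominant
weight lies strictly below it, so $0$ is minuscule. The phrase ``$\nu$ is a
weight'' means that the weight space $V_\nu$ is nonzero.

Let $e_\alpha$, $f_\alpha$ be the Chevalley generators and put
$f_\alpha^{(r)} := f_\alpha^r/r!$. Thus $[e_\alpha,f_\alpha]$ acts on $V_\nu$ as
$\pair{\nu}{\alpha}$, and $[e_\alpha,f_\beta]=0$ for $\alpha \ne \beta$. We use
three standard facts.

\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item \label{span} We have $V_\la = \ZZ v$ for some $v$, and $V$ is spanned over
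$\ZZ$ by the vectors obtained from $v$ by applying products of the
$f_\alpha^{(r)}$ with $\alpha \in \Delta$ \cite[II.1.12, II.8.3]{Jan}. Hence
\[
V_\nu = \sum_{\alpha \in \Delta,\ r \ge 1} f_\alpha^{(r)} V_{\nu+r\alpha}
\quad \text{for $\nu \ne \la$.}
\]

\item \label{form} There is a $\ZZ$-valued symmetric bilinear form on $V$, the
\emph{contravariant form}, such that $(v,v)=1$, distinct weight spaces are
orthogonal, and $(f_\alpha x,y) = (x,e_\alpha y)$. For each field $k$, its radical
on $V \ot k$ is the unique maximal proper submodule \cite[II.8.17]{Jan}. So
$V \ot k$ is irreducible if and only if the Gram determinant $\det V_\nu$ is
nonzero in $k$ for every weight $\nu$.

\item \label{wts} The weights and their multiplicities are $W$-invariant. Every
dominant weight $\le \la$ is a weight of $V$, and every weight $\nu$ has
$|\nu| \le |\la|$. If $\nu$ is a weight and $\pair{\nu}{\alpha}$ is positive
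(resp., negative), then $\nu-\alpha$ (resp., $\nu+\alpha$) is a weight
\cite[\S\S13.3, 13.4, 21]{Hum}.
\end{enumerate}

If $u \in V_\nu$ satisfies $e_\alpha u = 0$ and $d := \pair{\nu}{\alpha}$, then
the usual $\mathfrak{sl}_2$ calculation gives, for $r \ge 1$,
\begin{equation} \label{sl2}
e_\alpha f_\alpha^{(r)} u = (d-r+1) f_\alpha^{(r-1)} u,
\quad \text{hence} \quad
(f_\alpha^{(r)} u, f_\alpha^{(r)} u) = \binom{d}{r} (u,u).
\end{equation}

\subsection*{Extremal weights}
The weights in the orbit $W\la$ are called \emph{extremal}. By \eqref{wts}, $\la$
is minuscule if and only if all weights are extremal.

\begin{lemma} \label{extremal}
If $\nu$ is extremal, then $V_\nu = \ZZ v_\nu$ for a vector $v_\nu$ with
$(v_\nu,v_\nu)=1$. If $\nu+\alpha$ is also extremal, then
$\pair{\nu}{\alpha} = -1$ and $e_\alpha v_\nu = \pm v_{\nu+\alpha}$.
\end{lemma}

\begin{proof}
As $V_\nu$ has rank one, any vector of norm $1$ in it is a generator. Suppose that
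$v_\nu$ exists and $d := \pair{\nu}{\alpha} > 0$. Then $\nu+\alpha$ is longer than
$\la$, so $e_\alpha v_\nu = 0$. By \eqref{sl2}, $f_\alpha^{(d)} v_\nu$ has norm
$1$, and its weight is $s_\alpha \nu$. Every extremal weight is reached from $\la$
by such steps, which proves the first claim.

For the second, $|\nu+\alpha| = |\nu|$ gives $\pair{\nu}{\alpha} = -1$. The step
above, applied to $\nu+\alpha$ with $d=1$, gives
$f_\alpha v_{\nu+\alpha} = \pm v_\nu$. Now apply $e_\alpha$ and use \eqref{sl2}.
\end{proof}

\section{The primes 2 and 3} \label{small.sec}

We first treat the two situations in which the weight $\mu$ can produce too large
a prime. Both statements appear in \cite[\S6]{GGN}; we prove them directly.

\begin{lemma} \label{large}
If $\pair{\la}{\alpha} \ge 2$ for some $\alpha$, then there is a $p \in \{2,3\}$
such that $V \ot k$ is reducible whenever $\car k = p$.
\end{lemma}

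\begin{proof}
Put $d := \pair{\la}{\alpha}$. For $0 \le r \le d$, the space $V_{\la-r\alpha}$ is
generated by $f_\alpha^{(r)} v$, so its determinant is $\binom{d}{r}$. Suppose all
of these numbers are prime to $6$. The identity
$r\binom{d}{r} = (d+1-r)\binom{d}{r-1}$ then shows that $d+1$ is divisible by
every $r \le d$ that is a power of $2$ or a power of $3$. The largest such power
of $2$ satisfies $2 \le r < d+1 \le 2r$, so $d+1 = 2r$ is a power of $2$ and
$d \ge 3$. But then $3$ divides $d+1$, a contradiction.
\end{proof}

\begin{lemma} \label{G2}
If $G$ has type $G_2$ and $\la = \omega_1+\omega_2$, then $V \ot k$ is reducible
whenever $\car k = 3$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the short simple root and $\beta$ the long one. The vector
$u := f_\beta v$ has norm $1$ and is killed by $e_\alpha$, and
$\pair{\la-\beta}{\alpha} = 4$. By \eqref{sl2}, the vector
$x := f_\alpha^{(2)} u$, of weight $\nu := \la-2\alpha-\beta$, satisfies
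\[
(x,x) = 6 \quad \text{and} \quad e_\alpha x = 3 f_\alpha u.
\]
Since $\nu+\beta = \la-2\alpha$ is not a weight, \eqref{span} gives
$V_\nu = \ZZ x + f_\alpha V_{\nu+\alpha}$. Therefore $(x,V) \subseteq 3\ZZ$. On
the other hand $x \notin 3V$, because $9$ does not divide $(x,x)$. So $x \ot 1$ is
a nonzero element of the radical.
\end{proof}

\section{A maximal non-extremal weight} \label{gram.sec}

In this section $\la$ is not minuscule. Choose $\mu$ maximal among the weights
that are not extremal. These weights form a $W$-stable set, so $\mu$ is dominant.
Put
\[
m_\alpha := \pair{\mu}{\alpha} \ge 0
\quad \text{and} \quad
I := \{ \alpha \in \Delta : \text{$\mu+\alpha$ is a weight} \}.
\]
Every weight $>\mu$ is extremal, so Lemma \ref{extremal} gives:
\begin{equation} \label{above}
\text{\emph{If $\nu>\mu$ and $\nu$, $\nu+\alpha$ are weights, then
$\pair{\nu}{\alpha}=-1$.}}
\end{equation}

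\begin{lemma} \label{gram}
The vectors $x_\alpha := f_\alpha v_{\mu+\alpha}$ for $\alpha \in I$ span $V_\mu$.
They satisfy $(x_\alpha,x_\alpha) = 2+m_\alpha$ and, for $\alpha \ne \beta$,
\[
(x_\alpha,x_\beta) =
\begin{cases}
\pm 1 & \text{if $\mu+\alpha+\beta$ is a weight;} \\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
If $\mu+r\alpha$ were a weight with $r \ge 2$, then $\nu := \mu+(r-1)\alpha$ would
be a weight by \eqref{wts}, and $\pair{\nu}{\alpha} > 0$ would contradict
\eqref{above}. So the $x_\alpha$ span by \eqref{span}. Moreover
$e_\alpha v_{\mu+\alpha} = 0$, and \eqref{sl2} gives the norm of $x_\alpha$. For
$\alpha \ne \beta$, the operators $e_\alpha$ and $f_\beta$ commute, so
\[
(x_\alpha,x_\beta) = (e_\beta v_{\mu+\alpha},\, e_\alpha v_{\mu+\beta}).
\]
Both vectors on the right are $0$ if $\mu+\alpha+\beta$ is not a weight. If it is
a weight, then each is $\pm v_{\mu+\alpha+\beta}$ by Lemma \ref{extremal}.
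\end{proof}

\begin{lemma} \label{ineq}
Suppose that $\alpha \in I$, $\beta \in \Delta$, and $\mu+\alpha+\beta$ is a
weight. Then
\[
\pair{\beta}{\alpha} \le -1-m_\alpha,
\]
with equality if $\beta \in I$.
\end{lemma}

\begin{proof}
If $\mu+\beta$ is a weight, then $\pair{\mu+\beta}{\alpha} = -1$ by \eqref{above}.
If it is not, then $\pair{\mu+\alpha+\beta}{\alpha} \le 0$ by \eqref{wts}, that
is, $\pair{\mu+\beta}{\alpha} \le -2$.
\end{proof}

Make $I$ into a graph by joining $\alpha \ne \beta$ when $\mu+\alpha+\beta$ is a
weight. By Lemma \ref{ineq}, joined vertices are adjacent in the Dynkin diagram,
which is a tree. We may therefore change the signs of some of the $x_\alpha$ so
that $(x_\alpha,x_\beta) = -1$ on every edge. For a connected component $K$ of
this graph, put
\[
M_K := \bigl( (x_\alpha,x_\beta) \bigr)_{\alpha,\beta \in K}.
\]
This matrix has diagonal entries $2+m_\alpha$, entries $-1$ on the edges of $K$,
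and zeros elsewhere. The $x_\alpha$ with $\alpha \in K$ are orthogonal to the
remaining ones. So if $\det M_K \ne 0$, they are a basis of an orthogonal direct
summand of $V_\mu$, and \eqref{form} gives:
\begin{equation} \label{test}
\text{\emph{If $\det M_K$ is nonzero in $\ZZ$ but zero in $k$, then $V \ot k$ is
reducible.}}
\end{equation}

\section{Proof of Theorem \ref{MT}} \label{proof.sec}

\subsection*{The irreducible cases}
By Lemma \ref{extremal}, $\det V_\nu = 1$ for every extremal $\nu$. This settles
case \eqref{MT.min}. In case \eqref{MT.E8}, the extremal weights are the roots,
and the only other weight is $\mu = 0$. The graph $I$ is then the whole Dynkin
diagram and $M_I$ is the Cartan matrix of $E_8$, so $\det V_0 = 1$ as well.

\subsection*{Reductions}
Assume from now on that neither \eqref{MT.min} nor \eqref{MT.E8} holds. Since
$3 \le 2n+1$, Lemmas \ref{large} and \ref{G2} allow us to assume that
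$\pair{\la}{\alpha} \le 1$ for all $\alpha$, and that
$\la \ne \omega_1+\omega_2$ if $G$ has type $G_2$. Take $\mu$ and $I$ as in
\S\ref{gram.sec}; the set $I$ is nonempty because $V_\mu \ne 0$. Let $K$ be any
component of $I$, and let $s \le n$ be its number of vertices. By \eqref{test}, it
suffices to show that
\[
2 \le \det M_K \le 2n+1.
\]

\subsection*{The case where $m_\alpha = 0$ for all $\alpha \in K$}
By Lemma \ref{ineq}, we have $\pair{\beta}{\alpha} = \pair{\alpha}{\beta} = -1$ on
every edge of $K$. So $K$ is a simply laced Dynkin diagram and $M_K$ is its Cartan
matrix. Its determinant is $s+1$, $4$, $3$, $2$, or $1$ according as $K$ has type
$A_s$, $D_s$, $E_6$, $E_7$, or $E_8$ \cite[Planches]{Bou}. All but the last of
these lie in the required range.

If $K$ has type $E_8$, then $K = \Delta$, because no connected Dynkin diagram
properly contains $E_8$. Hence $\mu = 0$, and the extremal weight $\mu+\alpha$ is
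a root. This makes $\la$ the highest root of $E_8$, which we have excluded.

\subsection*{The case where $m_\alpha > 0$ for some $\alpha \in K$}
The extremal weight $\mu+\alpha$ is not $\la$, since
$\pair{\mu+\alpha}{\alpha} \ge 2$. It is therefore not dominant, and by
\eqref{wts} there is a $\beta \in \Delta$ such that $\mu+\alpha+\beta$ is a
weight. For every such $\beta$, Lemma \ref{ineq} gives
\begin{equation} \label{multiple}
\pair{\beta}{\alpha} \le -1-m_\alpha \le -2.
\end{equation}
So $\alpha$ and $\beta$ are the short and the long end of a multiple edge of the
Dynkin diagram. A Dynkin diagram with a multiple edge is a path and has only one
such edge. Consequently $\alpha$ is the only vertex of $K$ with $m_\alpha > 0$, it
has at most one neighbor in $K$, and $K$ is a path with $\alpha$ at one end.

If $m_\alpha \ge 2$, then \eqref{multiple} forces $m_\alpha = 2$ and
$\pair{\beta}{\alpha} = -3$, so $G$ has type $G_2$. The extremal weight
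$\mu+\alpha+\beta$ then pairs to $2+2-3 = 1$ with $\alpha^\vee$ and, by
\eqref{above}, to $-1+2 = 1$ with $\beta^\vee$. It is dominant, so
$\la = \mu+\alpha+\beta = \omega_1+\omega_2$, which we have excluded.

Thus $m_\alpha = 1$, and $M_K$ is the Cartan matrix of $A_s$ with its last
diagonal entry raised from $2$ to $3$. By linearity in the last row, its
determinant is the sum of the Cartan determinants of $A_s$ and $A_{s-1}$ (the
latter being $1$ if $s=1$):
\begin{equation} \label{Bdet}
\det M_K = (s+1)+s = 2s+1.
\end{equation}
This lies in the required range, and Theorem \ref{MT} is proved. \hfill\qed

\section{A complement to Theorem \ref{MT}} \label{comp.sec}

The same matrix recovers the following criterion from \cite[\S7]{Juteau} and
\cite[\S5]{GGN}. It shows that the bound in Theorem \ref{MT} is attained whenever
$n \ge 2$ and $2n+1$ is prime.

\begin{prop}
Let $G = \Spin_{2n+1}$ with $n \ge 2$. Then $V(\omega_1+\omega_n) \ot k$ is
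reducible if and only if $2n+1 = 0$ in $k$.
\end{prop}

\begin{proof}
In the usual coordinates, $\la = (\frac32,\frac12,\ldots,\frac12)$, and the only
dominant weight below it is $\mu = \omega_n = (\frac12,\ldots,\frac12)$. Adding to
$\mu$ a simple root, or the sum of two adjacent simple roots, gives a vector with
one coordinate $\frac32$ and the others $\pm\frac12$, which is an extremal weight.
So $I = \Delta$ is a path, and $\det V_\mu = 2n+1$ as in \eqref{Bdet}. The radical
of the form on $V \ot k$ is a submodule with no extremal weights, so it is nonzero
exactly when $\mu$ is one of its weights.
\end{proof}

\begin{thebibliography}{GGN17}

\bibitem[Bou02]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras: Chapters 4--6}, Springer, Berlin,
2002.

\bibitem[CPS75]{CPS}
E.~Cline, B.~Parshall, and L.~Scott, \emph{Cohomology of finite groups of Lie
type, I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{45} (1975), 169--191.

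\bibitem[GGN17]{GGN}
S.~Garibaldi, R.M.~Guralnick, and D.K.~Nakano, \emph{Globally irreducible Weyl
modules}, J. Algebra \textbf{477} (2017), 69--87; arXiv:1604.08911.

\bibitem[Hum72]{Hum}
J.E.~Humphreys, \emph{Introduction to Lie algebras and representation theory},
Graduate Texts in Mathematics, vol.~9, Springer, New York, 1972.

\bibitem[Jan03]{Jan}
J.C.~Jantzen, \emph{Representations of algebraic groups}, second ed., Math.
Surveys and Monographs, vol.~107, Amer. Math. Soc., Providence, RI, 2003.

\bibitem[Jan17]{Jan:max}
J.C.~Jantzen, \emph{Maximal weight composition factors for Weyl modules}, Canad.
Math. Bull. \textbf{60} (2017), no.~4, 762--773.

\bibitem[Jut08]{Juteau}
D.~Juteau, \emph{Modular representations of reductive groups and geometry of
affine Grassmannians}, arXiv:0804.2041, 2008.

\bibitem[Ste98]{Stem}
J.R.~Stembridge, \emph{The partial order of dominant weights}, Adv. Math.
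\textbf{136} (1998), 340--364.

\end{thebibliography}

\end{document}
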